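\documentclass{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{question}{Central Question}

\newcommand{\prob}{\mathrm{Prob}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\KL}{\mathrm{D}}

\begin{document}

\title{Communication Complexity of Secret Key Agreement\\ with Adaptive Access to a Random Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parties who make $\ell$ queries to a public random oracle can agree on a key that an eavesdropper needs $\Omega(\ell^2)$ queries to find, and this security is the best possible. The known protocols that reach it send $\Omega(\ell)$ bits. Haitner, Mazor, Oshman, Reingold, and Yehudayoff asked whether so much communication is necessary. Previous lower bounds assume that the queries of the parties are non-adaptive.

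We prove lower bounds for arbitrary adaptive queries. Every protocol with perfect completeness, any number of rounds, and $c\le\ell$ bits of communication can be broken with $O(\ell^{11/6}c^{1/6})$ queries. Every two-message protocol, with any probability of error, whose \emph{first} message has $c\le\ell$ bits can be broken with $O(\ell^{3/2}c^{1/2})$ queries. In both settings quadratic security therefore requires $\Omega(\ell)$ bits of communication, which is tight up to a logarithmic factor.

The proof of the main result combines an information-theoretic coupling with the spectral inequality of Schramm and Steif.
\end{abstract}

\section{Introduction}

This paper is about the number of bits that Alice and Bob must exchange over a public channel in order to share a key that is hidden from a computationally unbounded eavesdropper, Eve. Such a key can only come from correlated data. When the parties receive correlated inputs and Eve sees nothing but the messages, the optimal length of the key is the mutual information of the inputs. This holds for Shannon entropy \cite{AC,Maurer} and for Kolmogorov complexity \cite{RZ}. G\"urp\i nar and Romashchenko \cite{GR} determined the worst-case communication in the latter setting: for some $n$-bit inputs, even a very short key costs $\Omega(n)$ bits. They left open what happens when Eve also has information about the data.

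We study this question in a different model, in which all three participants draw their information from the same source. There is a long public random table, called the \emph{oracle}, and each participant may read a limited number of its entries. Alice and Bob become correlated when they read the same entries. Eve may read many more entries than they do, and she chooses them after hearing the conversation. This model describes what can be built from an ideal hash function alone, and the optimal security in it is known.

\begin{theorem}[informal; \cite{Merkle} for (a), \cite{BM}, improving on \cite{IR}, for (b)]\label{th:known}
(a) With $\ell$ queries each, Alice and Bob can agree on a key that Eve cannot guess without $\Omega(\ell^2)$ queries.

(b) Every protocol with $\ell$ queries per party can be broken with $O(\ell^2)$ queries.
\end{theorem}

We first fix the rules of the model.

\smallskip\noindent
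\textbf{Clarification 1: the oracle.}
The oracle is a uniformly random function $H:D\to\Sigma$, where $D$ and $\Sigma$ are finite sets. None of our bounds depends on their sizes. Alice and Bob have private random coins and make at most $\ell$ queries each. The queries may be made at any moment of the protocol, and they may be \emph{adaptive}: each query may depend on the coins of the party, on the earlier answers, and on the messages received.

\smallskip\noindent
\textbf{Clarification 2: agreement and communication.}
At the end each party outputs a key. We denote by $\rho$ the probability that the two keys are equal. The protocol has \emph{perfect completeness} if $\rho=1$. It has communication at most $c$ if it has at most $2^c$ possible transcripts. We always take $c\ge1$.

\smallskip\noindent
\textbf{Clarification 3: the eavesdropper.}
Eve knows the protocol, receives the transcript, queries the oracle, and tries to output Bob's key. Only her queries are counted. Her probability of success is taken over the oracle and all coins. We consider the protocol broken if this probability is at least $\rho-\varepsilon$ for a small $\varepsilon$, so that Eve does almost as well as Alice.

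\smallskip

The protocol behind Theorem~\ref{th:known}(a), known as Merkle's puzzles, sends the answers to all $\ell$ queries of one party. Thus its security is at most quadratic in the communication as well as in the work of the parties. A variant with short messages would be far more useful, since evaluating a hash function is much cheaper than transmitting its value. This leads to the following problem, raised by Haitner, Mazor, Oshman, Reingold, and Yehudayoff \cite{HMORY}.

\begin{question}
How many bits must Alice and Bob exchange to obtain the security of Theorem~\ref{th:known}(a)? Can they do it with $o(\ell)$ bits?
\end{question}

Our main result answers this question for all protocols with perfect completeness.

\begin{theorem}\label{th:main}
Consider a protocol with perfect completeness, any number of rounds, at most $\ell$ adaptive queries per party, and communication at most $c\le\ell$. For every $\varepsilon\in(0,1)$, Eve can find the key with probability at least $1-\varepsilon$ using
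\[
O\big(\ell^{11/6}c^{1/6}/\varepsilon^2\big)
\]
queries.
\end{theorem}

For protocols with two messages, which include Merkle's puzzles, we do not need perfect completeness. Such a protocol is essentially a public-key encryption scheme, and the bound depends only on the length of the public key.

\begin{theorem}\label{th:two}
Consider a protocol with at most $\ell$ adaptive queries per party, in which Alice sends a message of $c\le\ell$ bits and Bob replies with one message of arbitrary length. For every $\varepsilon\in(0,1)$, Eve can find Bob's key with probability at least $\rho-\varepsilon$ using
\[
O\big(\ell^{3/2}c^{1/2}/\varepsilon^2\big)
\]
queries.
\end{theorem}

The constants in both theorems are absolute. Solving for $c$ gives the lower bounds.

\begin{corollary}\label{cor}
Fix $\varepsilon>0$, and suppose that a protocol with $\ell$ queries per party cannot be broken with $Q$ queries.
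\begin{itemize}
\item If it has perfect completeness, then its communication is $\Omega(\min\{\ell,\,Q^6/\ell^{11}\})$.
\item If it has two messages, then its first message has $\Omega(\min\{\ell,\,Q^2/\ell^{3}\})$ bits.
\end{itemize}
In both cases $Q=\Omega(\ell^2)$ forces $\Omega(\ell)$ bits, and $Q=\ell^{2-o(1)}$ forces $\ell^{1-o(1)}$ bits.
\end{corollary}

Mazor \cite{Mazor} showed that Merkle's protocol can be given perfect completeness with essentially the same security. The resulting protocol has two messages and needs $O(\ell\log\ell)$ bits, see Example~\ref{ex:merkle}. So for quadratic security both parts of Corollary~\ref{cor} are tight up to a logarithmic factor.

\begin{remark}
A stronger statement has been conjectured, see \cite{HMORY,HMYZ}: that every protocol can be broken with $O(c\ell)$ queries. We do not prove it. Our bounds meet the conjectured one only at $c=\Theta(\ell)$, and they do not cover protocols that have both imperfect completeness and more than two messages.
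\end{remark}

\smallskip
\emph{Earlier lower bounds.}
Haitner et al.\ \cite{HMORY} proved that quadratic security requires linear communication in two cases: when the queries are chosen uniformly at random, and when the protocol has two messages and non-adaptive queries. Huang, Mao, Yang, and Zhang \cite{HMYZ} proved the conjectured bound $O(c\ell)$ for non-adaptive protocols with perfect completeness. Theorem~\ref{th:main} removes non-adaptivity from the latter result, and Theorem~\ref{th:two} removes it from the two-message result. The price is a weaker trade-off below quadratic security. We know of no earlier polynomial lower bound on communication for adaptive protocols.

\smallskip
\emph{Why adaptivity is an obstacle.}
Ordinary uses of a hash function, such as chains and trees, are adaptive, and adaptivity creates correlation of a new kind. Without it, the parties can cheaply exploit a common query only if its location is predictable. With it, two computations can meet by accident at an unpredictable point and stay together afterwards (Example~\ref{ex:rho}; see also \cite{BSW}). The parties then share information without any communication. An attack has to handle all effects of this sort without knowing how the protocol produces them.

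\smallskip
\emph{Overview of the proof of the main result.}
Eve tries to produce an imaginary execution that has the observed transcript and gives the same answers as the real execution on all common queries. By perfect completeness, such an execution has the real key. This last step is standard, see \cite{BKSY}.

She builds the imaginary execution query by query. Normally she copies the answer from the real oracle. Occasionally she replaces it by another value in order to steer towards the given transcript; we call this a \emph{patch}. The procedure is Marton's coupling \cite{Marton}, whose algorithmic use in cryptography appears in \cite{EMM}. Since the transcript is short, the squares of the probabilities of patching add up to $O(c)$ on average. The real execution can itself be represented as a run of this procedure. So it suffices to show that two independent runs rarely patch a point that both of them visit.

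We distinguish two cases. If the runs share many points, then Eve discovers many queries of the real execution, and this cannot happen often. If they share few points, then their meeting survives a small random noise applied to the oracle of one run. Its probability is therefore governed by low-degree terms in the spectral decomposition. These terms are small by the inequality of Schramm and Steif \cite{SS}, provided that no fixed point is likely to be queried. Eve ensures the latter by querying all likely points in advance, as in \cite{IR,BM}. This dichotomy, Lemma~\ref{l:conflict}, is the main new step.

\smallskip
\emph{Organization of the paper.}
Section~2 fixes notation. Section~3 gives examples and defines the patching procedure. Section~4 contains the spectral argument and the proof of Theorem~\ref{th:main}. Theorem~\ref{th:two} is proven in Section~5.

\section{Preliminaries}

\paragraph{Processes and records.}
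A \emph{process} is a randomized algorithm that makes at most $L$ distinct queries to $H$ and publishes a value $\tau$ from a set of size at most $2^c$. Its \emph{record} $X$ consists of its coins and the list of its queries with their answers. The record determines $\tau$. In Section~4 the process is the whole protocol, with $L=2\ell$. In Section~5 it is Alice's computation up to her message, with $L=\ell$.

Two records are \emph{compatible} if they give the same answer to every query that occurs in both. For an oracle $G$, we denote by $G[X]$ the oracle obtained by writing the answers recorded in $X$ over the corresponding entries of $G$.

\paragraph{The knowledge of Eve.}
Suppose that Eve receives $\tau$ and then queries $H$. Let $E$ be the partial function formed by her queries and their answers at some moment determined by her view. We call the points outside the domain of $E$ \emph{new}. For fixed values of $\tau$ and $E$, put
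\[
p(\tau,E)=\prob[\text{the process publishes }\tau\mid H\supseteq E].
\]
Eve's coins are independent of the process and of the oracle. Hence the distribution of $(X,H)$ given her view is the original distribution conditioned on the published value $\tau$ and on the event $H\supseteq E$.

\begin{lemma}\label{l:entropy}
For every strategy of Eve, $\Ex\ln(1/p(\tau,E))\le c$.
\end{lemma}
\begin{proof}
Fix Eve's coins. For each $\tau$, the possible values of $E$ are leaves of a decision tree, so the events $H\supseteq E$ are disjoint. A pair $(\tau,E)$ occurs with probability $\prob[H\supseteq E]\cdot p(\tau,E)$. Therefore
\[
\Ex\,\frac1{p(\tau,E)}=\sum_\tau\sum_E\prob[H\supseteq E]\le2^c,
\]
and the lemma follows from Jensen's inequality.
\end{proof}

We write $\KL(\nu\|\mu)$ for the Kullback--Leibler divergence with natural logarithms. We use its chain rule and Pinsker's inequality, by which the probabilities of any event under $\nu$ and $\mu$ differ by at most $\sqrt{\KL(\nu\|\mu)/2}$.

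\paragraph{Spectral decomposition.}
Let $G$ have independent uniform entries. Every real function $F(G)$ has a unique decomposition $F=\sum_SF_S$ over the sets $S$ of entries, where $F_S$ depends only on the entries in $S$ and has mean zero in each of them when the others are fixed. The terms are orthogonal for the inner product $\langle F,F'\rangle=\Ex[FF']$. We put $F^{=k}=\sum_{|S|=k}F_S$. If $G^\circ$ is obtained from $G$ by resampling each entry independently with probability $\delta$, then
\begin{equation}\label{eq:noise}
\Ex\big[F(G)F'(G^\circ)\big]=\sum_{k\ge0}(1-\delta)^k\big\langle F^{=k},F'^{\,=k}\big\rangle .
\end{equation}
For these facts see \cite[Chapter~8]{OD}. When $G$ is a uniformly random extension of $E$, we apply them to the entries at the new points.

\section{From Short Transcripts to Patched Executions}

We begin with three examples. They serve as motivation and are not used in the proofs.

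\begin{example}[puzzles with perfect completeness, following \cite{Merkle,Mazor}]\label{ex:merkle}
Let $D$ be an $\ell\times\ell$ table, and let $|\Sigma|$ be a large power of $\ell$. Alice reads one random entry in each row and sends the sorted list of answers. Bob reads a random row. They have exactly one common query. If only one of Bob's entries has a value from the list, and this value is listed once, he sends it back, and the key is the position of the common query. In the unlikely remaining case he announces failure, and both output a fixed key. The keys always agree, while Eve is left to search the table.
\end{example}

\begin{example}[merging walks]\label{ex:rho}
Let $D=\Sigma$ have size $\ell^2$. Each party iterates $H$ for $\ell$ steps from a private random point and outputs the least element of the cycle, if one is reached. With constant probability they reach the same cycle. No fixed point is queried with probability above $O(1/\ell)$, so there are no likely queries for Eve to start from. Yet she finds the cycle with constant probability by taking one walk herself.
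\end{example}

\begin{example}[a reversible chain]\label{ex:feistel}
Alice starts from a random pair of strings, applies $\ell$ times the map $(u,v)\mapsto(v,u\oplus H(v))$, and publishes the result. A new run of Alice's algorithm tells Eve almost nothing. But Alice's last query is known with certainty, its answer reveals the previous query, and so on.
\end{example}

Our main attack alternates the two strategies suggested by Examples~\ref{ex:rho} and~\ref{ex:feistel}. The first one has a difficulty: an honest run may reproduce the given transcript with probability as small as $2^{-c}$. We therefore allow the run to change some answers.

\paragraph{The sampler.}
Fix $\tau$ and $E$ with $p=p(\tau,E)>0$. Let $\mu$ be the distribution of the record given $H\supseteq E$, and let $\nu$ be $\mu$ conditioned on the published value $\tau$. Then $\KL(\nu\|\mu)=\ln(1/p)$.

\begin{definition}
The \emph{sampler for $(\tau,E)$} has access to an oracle $G\supseteq E$ and constructs a record. It draws the coins of the process from their distribution under $\nu$ and simulates the process. Queries in the domain of $E$ are answered according to $E$. When the process asks for a new point $q$, let $r(v)/|\Sigma|$ be the probability under $\nu$ that the answer is $v$, given the part of the record constructed so far. The sampler \emph{reads} the value $G(q)$ and computes
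\[
\beta_q=\max\{0,\ 1-r(G(q))\}.
\]
With probability $1-\beta_q$ it answers $G(q)$. Otherwise it \emph{patches} $q$: it answers with a value $v$ drawn with probability proportional to $\max\{0,\,r(v)-1\}$. For the points that are not read we put $\beta_q=0$.
\end{definition}

On every oracle $G\supseteq E$, the sampler reads at most $L$ points and produces a record in the support of $\nu$. In particular, this record agrees with $E$ and has the published value $\tau$.

\begin{lemma}\label{l:sampler}
Let $G$ be a uniformly random extension of $E$, and let $Y$ be the output of the sampler on $G$.

(a) The pair $(Y,G[Y])$ has the distribution of the real pair $(X,H)$ given $(\tau,E)$.

(b) $\Ex\sum_q\beta_q^2\le2\ln(1/p)$.
\end{lemma}
\begin{proof}
(a) When a point is read, its value is uniform given everything that came before. So the sampler answers $v$ with probability
\[
\frac{\min\{1,r(v)\}}{|\Sigma|}+\frac{\max\{0,r(v)-1\}}{|\Sigma|}=\frac{r(v)}{|\Sigma|}.
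\]
Thus $Y$ has distribution $\nu$. Given $Y$, the new entries that were not read are independent and uniform. The same is true for $H$ given $(X,\tau,E)$, because $X$ determines $\tau$.

(b) The function $r\ln r-r+1$ is nonnegative for $r\ge0$. On $[0,1]$ it is at least $(1-r)^2/2$, since it vanishes at $1$ together with its derivative, and its second derivative is at least $1$ on $(0,1]$. For a uniform $v\in\Sigma$ we have $\Ex\,r(v)=1$, and hence
\[
\Ex\max\{0,1-r(v)\}^2\le2\,\Ex[r(v)\ln r(v)].
\]
The right-hand side is twice the divergence between the conditional distributions of the next answer under $\nu$ and under $\mu$. We sum over the steps and use that the constructed record has distribution $\nu$. By the chain rule the total is at most $2\KL(\nu\|\mu)$.
\end{proof}

\section{Bounds with the Spectral Method}

\subsection{Algorithms without Likely Queries}

The next lemma is the inequality of Schramm and Steif \cite{SS}. We need it for an arbitrary alphabet and for an output that depends on the coins, so we include their argument in this form.

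\begin{lemma}\label{l:ss}
Let a randomized algorithm read some entries of a uniformly random $G$ and output a real number $f$. Assume that every fixed entry is read with probability at most $h$, over the choice of $G$ and the coins. Let $F(G)=\Ex[f\mid G]$. Then for every $k\ge1$
\[
\|F^{=k}\|^2\le kh\cdot\Ex f^2 .
\]
\end{lemma}
\begin{proof}
Put $g=F^{=k}$. Let $V$ be the view of the algorithm, that is, its coins, the set $R$ of entries it reads, and their values. Given $V$, the other entries are independent and uniform. Let $g^V$ be the function of these entries obtained from $g$ by substituting the values on $R$.

After this substitution, a term $g_S$ with $S\cap R\ne\varnothing$ depends on fewer than $k$ entries. So the degree-$k$ terms of $g^V$ are exactly the $g_S$ with $S\cap R=\varnothing$. The constant term of $g^V$ is $\Ex[g\mid V]$. By orthogonality,
\[
\Ex[g^2\mid V]\ \ge\ \big(\Ex[g\mid V]\big)^2+\sum_{S:\ S\cap R=\varnothing}\|g_S\|^2 .
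\]
Averaging over $V$ and using $\|g\|^2=\sum_S\|g_S\|^2$, we obtain
\[
\Ex\big(\Ex[g\mid V]\big)^2\le\sum_{|S|=k}\|g_S\|^2\cdot\prob[S\cap R\ne\varnothing]\le kh\,\|g\|^2 .
\]
The view determines $f$. Therefore
\[
\|g\|^2=\langle F,g\rangle=\Ex[fg]=\Ex\big[f\cdot\Ex[g\mid V]\big]\le\sqrt{\Ex f^2}\cdot\sqrt{kh}\,\|g\|,
\]
which gives the lemma.
\end{proof}

\subsection{Two Runs of the Sampler}

Consider two runs of the sampler with independent coins. A \emph{common point} is a point read by both runs. A \emph{conflict} is a common point that is patched by at least one of them. If the runs use the same oracle and have no conflict, their outputs are compatible.

We order the common points as they are read by the second run. Let $N$ be the number of common points that precede the first conflict, or the number of all common points if there is no conflict.

\begin{lemma}\label{l:conflict}
Assume that, under $\nu$, every new point is queried with probability at most $h$. Let both runs use the same uniformly random extension $G$ of $E$. Then for every integer $d\ge2$
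\[
\prob[\text{there is a conflict}]\ \le\ \frac{\Ex N}{d}+8d^2h\sqrt{2L\ln(1/p)} .
\]
\end{lemma}
\begin{proof}
By Markov's inequality, $\prob[N\ge d]\le\Ex N/d$. It remains to bound the probability of the event
\[
\mathcal B=\{\text{there is a conflict and }N<d\}.
\]
We compare our experiment with a \emph{noisy experiment}. Let $Z$ contain each new point independently with probability $1/d$, and let $G^\circ$ be $G$ with the entries in $Z$ resampled. In the noisy experiment the first run uses $G$ and the second run uses $G^\circ$. Let $\gamma$ be the probability of a conflict in this experiment.

\smallskip\noindent
\emph{Claim 1.} $\prob[\mathcal B]\le4\gamma$.

\smallskip\noindent
\emph{Proof of Claim 1:}
Let $R$ be the set of points read by the first run. Let $G^\bullet$ be $G$ with only the entries in $Z\cap R$ resampled. Condition on the coins of the first run and on the values it has read. Then $G^\circ$ and $G^\bullet$ have the same distribution: they are distributed identically on $R$, and in both of them the remaining new entries are independent and uniform. So $\gamma$ is also the probability of a conflict when the second run uses $G^\bullet$.

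Now fix $G$ and the coins of both runs so that $\mathcal B$ occurs in the original experiment. Up to and including the first conflict, the second run reads $N+1\le d$ points of $R$. The set $Z$ misses all of them with probability at least $(1-1/d)^d\ge1/4$. In this case the second run reads the same values on $G^\bullet$ as on $G$ and makes the same decisions, up to and including the first conflict. So this conflict also occurs on $G^\bullet$.

\smallskip\noindent
\emph{Claim 2.} $\gamma\le2d^2h\sqrt{2L\ln(1/p)}$.

\smallskip\noindent
\emph{Proof of Claim 2:}
For a new point $q$ and a single run of the sampler, define
\[
\pi_q(G)=\prob[q\text{ is read}\mid G],\qquad
\varphi_q(G)=\prob[q\text{ is patched}\mid G]=\Ex[\beta_q\mid G].
\]
Put $h_q=\Ex\,\pi_q$. By Lemma~\ref{l:sampler}(a), $h_q\le h$ and $\sum_qh_q\le L$. The two runs are independent given $(G,G^\circ)$. The union bound and \eqref{eq:noise} give
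\begin{equation}\label{eq:gamma}
\gamma\le\sum_q\Ex\big[\varphi_q(G)\pi_q(G^\circ)+\pi_q(G)\varphi_q(G^\circ)\big]
=2\sum_{k\ge0}\Big(1-\frac1d\Big)^k\sum_q\big\langle\varphi_q^{=k},\pi_q^{=k}\big\rangle .
\end{equation}
We apply Lemma~\ref{l:ss} to the sampler twice, first with the output $\beta_q$ and then with the indicator that $q$ is read. For $k\ge1$ we get
\[
\|\varphi_q^{=k}\|^2\le kh\,\Ex\beta_q^2,\qquad \|\pi_q^{=k}\|^2\le kh\,h_q .
\]
For $k=0$ the same bounds hold with the factor $k$ replaced by $1$. Indeed, $h_q^2\le h\,h_q$, and $(\Ex\beta_q)^2\le h_q\,\Ex\beta_q^2$ because $\beta_q$ vanishes unless $q$ is read. By the Cauchy--Schwarz inequality and Lemma~\ref{l:sampler}(b),
\[
\sum_q\big\langle\varphi_q^{=k},\pi_q^{=k}\big\rangle
\le\max\{k,1\}\,h\,\Big(\sum_q\Ex\beta_q^2\Big)^{1/2}\Big(\sum_qh_q\Big)^{1/2}
\le\max\{k,1\}\,h\sqrt{2L\ln(1/p)} .
\]
Since $\sum_{k\ge0}\max\{k,1\}(1-1/d)^k=1+d(d-1)\le d^2$, the claim follows from \eqref{eq:gamma}.

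\smallskip
The two claims together prove the lemma.
\end{proof}

\begin{remark}
It is important that $N$ counts only the common points before the first conflict. Eve has access to the real oracle, which contains the patches of the first run. After a conflict, her simulation may have nothing in common with the second run on $G$.
\end{remark}

\subsection{Proof of Theorem~\ref{th:main}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We regard the whole protocol as one process. It uses the coins of both parties, makes at most $L=2\ell$ distinct queries, and publishes the transcript $\tau$. Let $X$ be its real record.

\smallskip
\emph{A compatible record gives the key.}
Suppose that a record $X'$ has the transcript $\tau$ and is compatible with $X$. Take an oracle that agrees with both records. Run the protocol on it, with Alice's coins from $X'$ and Bob's coins from $X$. By induction on the messages, the transcript is $\tau$, Alice behaves as in $X'$, and Bob behaves as in $X$. This execution has positive probability. By perfect completeness, Alice's key in $X'$ equals Bob's real key.

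\smallskip
\emph{The attack.}
Put
\[
t=\big\lceil300\,\ell^{5/6}c^{1/6}/\varepsilon\big\rceil,\qquad h=1/t,\qquad d=\big\lceil(\ell/c)^{1/6}\big\rceil+1 .
\]
Since $c\le\ell$, we have $2\le d\le3(\ell/c)^{1/6}$. Eve starts with an empty $E$ and performs $t$ iterations. Iteration $i$ has two steps.
\begin{enumerate}
\item While some new point has conditional probability greater than $h$ of being queried in $X$, given $\tau$ and the current $E$, she queries this point and adds it to $E$. Let $E_i$ be the resulting partial function.
\item She runs the sampler for $(\tau,E_i)$ on the real oracle $H$ and obtains a record $X_i$. Then she adds to $E$ all points that the sampler has read, with their true values.
\end{enumerate}
Finally she chooses $j\in\{1,\ldots,t\}$ uniformly and outputs Alice's key in $X_j$.

\smallskip
\emph{One iteration.}
Let $M_i$ be the number of queries of $X$ that Eve reads in the second step of iteration $i$. These points are new at that moment, so
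\begin{equation}\label{eq:progress}
M_1+\cdots+M_t\le2\ell .
\end{equation}
Condition on Eve's view just before this step, and put $p_i=p(\tau,E_i)$. By Lemma~\ref{l:sampler}(a), we may generate the real pair $(X,H)$ as follows. Take a uniformly random extension $G$ of $E_i$, let $X$ be the output of a first run of the sampler on $G$, and let $H=G[X]$.

Consider also a second run on $G$, with the coins that Eve uses for her run on $H$. The oracles $G$ and $H$ differ only at the points patched by the first run. So Eve's run coincides with the second run until the first conflict. This has two consequences.
\begin{itemize}
\item If there is no conflict, then $X_i$ is the output of the second run, and it is compatible with $X$.
\item In every case Eve reads the $N$ common points counted in Lemma~\ref{l:conflict}, so $N\le M_i$.
\end{itemize}
The first step of the iteration guarantees the hypothesis of Lemma~\ref{l:conflict}. We apply this lemma, average over Eve's view, and use Lemma~\ref{l:entropy} together with the concavity of the square root:
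\[
\prob[X_i\text{ is not compatible with }X]
\le\frac{\Ex M_i}{d}+8d^2h\,\Ex\sqrt{4\ell\ln(1/p_i)}
\le\frac{\Ex M_i}{d}+\frac{16d^2\sqrt{\ell c}}{t}.
\]

\smallskip
\emph{The probability of success.}
Averaging over $i$ and using \eqref{eq:progress}, we see that Eve fails with probability at most
\[
\frac{2\ell}{td}+\frac{16d^2\sqrt{\ell c}}{t}\le\frac{(2+144)\,\ell^{5/6}c^{1/6}}{t}<\frac\varepsilon2 .
\]

\smallskip
\emph{The number of queries.}
The second steps use at most $2\ell t$ queries in total. Each query made in a first step discovers a further query of $X$ with conditional probability greater than $h$, and there are at most $2\ell$ such discoveries. So the expected number of queries in all first steps is at most $2\ell/h=2\ell t$. Let Eve give up after $8\ell t/\varepsilon=O(\ell^{11/6}c^{1/6}/\varepsilon^2)$ queries. By Markov's inequality, this adds at most $\varepsilon/2$ to her probability of failure.
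\end{proof}

\section{Protocols with Two Messages}

Without perfect completeness, a compatible record is not enough. The mixed execution formed by the imaginary Alice and the real Bob might be one of the rare executions in which the keys differ. We must show that it has nearly the right distribution. With two messages we can do this, because Eve can run exact independent copies of Bob on Alice's message. Learning Bob's likely queries from such copies is a familiar step in attacks on public-key encryption, see, e.g., \cite{LLLL}. The saving here is that only the patches of the imaginary Alice have to avoid Bob's queries.

\begin{proof}[Proof of Theorem~\ref{th:two}]
Now the process is Alice's computation up to her message $\tau$, and $X$ is its record. We may assume that Bob starts working when he receives $\tau$. Put
\[
\lambda=6c/\varepsilon,\qquad t=\big\lceil8\sqrt{\ell c}/\varepsilon^2\big\rceil .
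\]

\emph{The attack.}
A \emph{trial} for $(\tau,E)$ on an oracle $G\supseteq E$ has three steps.
\begin{enumerate}
\item Run the sampler for $(\tau,E)$ on $G$, and let $X'$ be its output.
\item Run Bob on $G$ with the message $\tau$ and fresh coins.
\item Continue Alice's computation from the record $X'$, with this Bob's reply and the oracle $G[X']$.
\end{enumerate}
The trial \emph{succeeds} if the two keys are equal. It has a \emph{hit} if Bob queries a point patched in step~1.

Eve first runs Bob $t$ times on $H$ with the message $\tau$ and independent coins. She collects the queries and their answers in $E_1$. For $i=1,\ldots,t$, trial number $i$ is the trial for $(\tau,E_i)$ on $H$, and $E_{i+1}$ consists of $E_i$ and all entries of $H$ read in this trial.

Eve chooses $j\in\{1,\ldots,t\}$ uniformly and performs the trials $1,\ldots,j$, with one change. In trial $j$ she skips step~2 and uses the reply of the real Bob. She outputs the key computed in step~3 of this trial. In total she makes at most $4\ell t=O(\ell^{3/2}c^{1/2}/\varepsilon^2)$ queries.

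The coins of the real Bob are independent of $H$, of $\tau$, and of everything Eve does before she uses his reply. Hence her probability of success is the average probability of success of the $t$ unmodified trials. We analyze those trials.

Let $W=\sum_q\beta_q^2$ for the run of the sampler in a trial. A trial can fail only if one of the following events occurs:
\[
\mathcal A=\{\text{the keys differ and there is no hit}\}\cup\{W>\lambda\},\qquad
\mathcal B=\{\text{there is a hit and }W\le\lambda\}.
\]

\smallskip\noindent
\emph{Claim 1.} The average probability of $\mathcal A$ is at most $1-\rho+2c/\lambda+\sqrt{c/(2t)}$.

\smallskip\noindent
\emph{Proof of Claim 1:}
Condition on Eve's view before trial $i$; this view does not include the real Bob's reply. Put $p_i=p(\tau,E_i)$. Let $\rho_i$ be the conditional probability that the real parties agree, so that $\Ex\rho_i=\rho$.

Suppose first that the trial is performed on a uniformly random extension $G$ of $E_i$. By Lemma~\ref{l:sampler}(a), if Bob were run on $G[X']$, the keys would agree with probability exactly $\rho_i$. In the absence of a hit, his runs on $G$ and on $G[X']$ coincide. Together with Lemma~\ref{l:sampler}(b) and Markov's inequality, this bounds the probability of $\mathcal A$ on $G$ by
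\[
1-\rho_i+2\ln(1/p_i)/\lambda .
\]
By Lemma~\ref{l:entropy}, the expectation of this bound is at most $1-\rho+2c/\lambda$.

Now we pass from $G$ to $H$. The event $\mathcal A$ is determined by the coins used in the trial and the entries read in it. By Bayes' rule, the probability of these data on $H$ is $p_{i+1}/p_i$ times their probability on $G$. So the divergence between the two distributions, averaged over Eve's earlier view, equals $\Ex\ln(p_{i+1}/p_i)$. These quantities telescope:
\[
\sum_{i=1}^t\Ex\ln\frac{p_{i+1}}{p_i}\le\Ex\ln\frac1{p_1}\le c .
\]
By Pinsker's inequality and concavity, the passage from $G$ to $H$ changes the average probability of $\mathcal A$ by at most $\sqrt{c/(2t)}$.

\smallskip\noindent
\emph{Claim 2.} The average probability of $\mathcal B$ is at most $\sqrt{\lambda\ell}/t$.

\smallskip\noindent
\emph{Proof of Claim 2:}
Here all trials use the real oracle. Let $w_q$ be the probability, over Bob's coins only, that he queries $q$ when he is run on $H$ with the message $\tau$. Then $\sum_qw_q\le\ell$. Given $(H,\tau)$, the point $q$ is outside the domain of $E_1$ with probability $(1-w_q)^t$. Since $w(1-w)^t\le1/t$ on $[0,1]$,
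\begin{equation}\label{eq:popular}
\Ex\sum_{q\notin\mathrm{dom}\,E_1}w_q^2=\Ex\sum_qw_q^2(1-w_q)^t\le\frac\ell t .
\end{equation}
Let $R_i$ be the set of points read by the sampler in trial $i$. Let $R_i'\subseteq R_i$ consist of the points $q$ at which the running sum of the numbers $\beta^2$, including $\beta_q^2$, is at most $\lambda$. The event $\mathcal B$ implies that some point of $R_i'$ is patched and is queried by Bob. Membership of $q$ in $R_i'$ is decided before the sampler tosses the coin for patching $q$, and Bob's coins are independent of the sampler. Therefore
\[
\prob[\mathcal B\text{ in trial }i]\le\Ex\sum_{q\in R_i'}\beta_qw_q\le\sqrt\lambda\,\Big(\Ex\sum_{q\in R_i}w_q^2\Big)^{1/2}.
\]
The sets $R_1,\ldots,R_t$ are disjoint and lie outside the domain of $E_1$. By \eqref{eq:popular}, the average over $i$ of the last expectation is at most $\ell/t^2$. The claim follows by concavity.

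\smallskip
By our choice of parameters and the assumption $c\le\ell$, each of the numbers $2c/\lambda$, $\sqrt{c/(2t)}$, and $\sqrt{\lambda\ell}/t$ is at most $\varepsilon/3$. So Eve fails with probability at most $1-\rho+\varepsilon$.
\end{proof}

\section{Conclusion}

For protocols with perfect completeness, and for all protocols with two messages, quadratic security in the random oracle model requires linear communication, however the parties choose their queries. In these two classes, chains, trees, and other adaptive constructions can shorten the messages of Merkle's protocol by at most a logarithmic factor.

The case of many rounds with imperfect completeness remains open. The attack of Section~4 finds a compatible record for every protocol, since perfect completeness is used only to deduce that the keys are equal. What is missing is control over the distribution of the mixed execution.

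We also do not know the optimal trade-off below quadratic security. For polylogarithmic communication our attacks use about $\ell^{11/6}$ and $\ell^{3/2}$ queries, while the conjectured bound is nearly linear in $\ell$.

\end{document}
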